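\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Global stability and periodic oscillations of kinematic waves in a diverge-merge network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin's stability theory for a diverge-merge network rests on a scalar Poincar\'e map, derived by following a small disturbance of a stationary state. We analyze the kinematic wave model itself, with measurable initial densities and unimodal, possibly nonconcave, fundamental diagrams. Let $\xi$ be the share of traffic that uses the congested link. For $\xi>1/2$, all solutions converge uniformly to the stationary state. For $\xi=1/2$, which the map classifies as unstable, the state is Lyapunov stable and every solution has a stationary or periodic limit. For $\xi<1/2$ and triangular diagrams, every solution again has a stationary or periodic limit, which is reached in finite time outside an explicit parameter range. For diagrams that are regular at the stationary densities, we also obtain the optimal decay rate for $\xi>1/2$, an exact criterion for global asymptotic stability at $\xi=1/2$, and, for $\xi<1/2$, instability and convergence of an initially empty network to a periodic orbit. The period can differ from that of the map. With Greenshields diagrams the oscillation sets in continuously, whereas the map predicts a jump.
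\end{abstract}

\section{Introduction}
Stop-and-go traffic is usually traced to the behavior of individual drivers, but it can also be produced by the layout of a network. The basic example is the diverge-merge (DM) network, in which a road splits into two links that later rejoin. Damped and persistent oscillations in this network were found by simulation in \cite{J03}. They were explained in \cite{J09} by tracking the waves in an initially empty network, and the stationary states were classified in \cite{J12}.

The closest earlier work is \cite{J13}. It considers a stationary state with one congested and one uncongested link, follows a disturbance around the two links, and obtains a scalar Poincar\'e map. Let $\xi$ be the share of the congested link. By Theorems 4.1 and 4.6 of \cite{J13}, the fixed point is asymptotically stable for $\xi>1/2$. For $\xi\le1/2$ it is classified as unstable, and the map has points of period two and of no higher period. For triangular fundamental diagrams the map was rederived from the link transmission model in \cite{J15}, and stationary states of general networks were studied by related maps in \cite{J17}. In control theory, sufficient conditions for the decay of entropy solutions under boundary feedback are given in \cite{CEGGP,BCH}.

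The map omits the queues that form and drain during an oscillation, and it omits the interaction of waves with different speeds. It therefore does not determine the long-time behavior of the kinematic wave model. Here we work with that model directly. Theorem \ref{stab} gives a global stability classification and corrects the case $\xi=1/2$. Theorem \ref{tri} shows that, for triangular diagrams and $\xi<1/2$, every solution has a stationary or periodic limit. Theorem \ref{empty} proves convergence to a periodic orbit for general diagrams and an initially empty network. We do not settle the convergence of arbitrary solutions when $\xi<1/2$ and the diagrams are not triangular; in that case we bound the oscillation.

Several tools are borrowed. We normalize flows by turning proportions as in \cite{IMZ}, and treat junctions by the method of \cite{AKR}. The critical case uses the invariance principle for contractions \cite{DS} and the kinetic viewpoint of \cite{LPT}. Counting sign changes and projecting an orbit to the plane are ideas from \cite{MPS,Sm}. Lemma \ref{square} is analogous to the disappearance of infinitely fast oscillations in relay equations with delay \cite{AB}.

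Section 2 states the model, and Section 3 rewrites it as one road with feedback. Sections 4, 5, and 6 treat stability, periodic oscillations, and bifurcation. Section 7 concludes, and the appendices contain the remaining proofs.

\section{The kinematic wave model and its stationary state}
We use the two-link model of \cite[Section 2.2]{J13}. Link $a\in\{1,2\}$ has length $X_a$, and its density $k_a\in[0,J_a]$ satisfies
\begin{equation}\label{lwr}
\partial_tk_a+\partial_xQ_a(k_a)=0,\qquad 0<x<X_a .
\end{equation}
The fundamental diagram $Q_a$ is Lipschitz and vanishes at $0$ and $J_a$. It increases strictly to the capacity $C_a=Q_a(k_{a,c})$ and then decreases strictly. The flow, demand, and supply are $q_a=Q_a(k_a)$, $d_a=Q_a(\min\{k_a,k_{a,c}\})$, and $s_a=Q_a(\max\{k_a,k_{a,c}\})$. With upstream demand $C_0$, downstream supply $C_3$, route proportion $\xi$, and merging ratio $\beta$, the junction conditions \cite{D95} are
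\begin{equation}\label{junc}
\begin{aligned}
q_1(0,t)/\xi&=q_2(0,t)/(1-\xi)=\min\{C_0,\ s_1/\xi,\ s_2/(1-\xi)\},\\
q_1(X_1,t)&=\min\{d_1,\max\{C_3-d_2,\beta C_3\}\},\\
q_2(X_2,t)&=\min\{d_2,\max\{C_3-d_1,(1-\beta)C_3\}\}.
\end{aligned}
\end{equation}

A \emph{state} is a pair of measurable densities. A \emph{solution} is a pair of entropy solutions \cite{Kr} of \eqref{lwr}, continuous in time with values in $L^1$, whose traces satisfy \eqref{junc}. Bounded entropy solutions have strong boundary traces when the flux is constant on no interval \cite{Pa}, so this is meaningful. Pointwise statements hold almost everywhere, and convergence is in $L^1$ unless stated otherwise. Convergence to an orbit means that the distance to it tends to zero. The letter $K$ denotes positive constants.

Throughout we assume
\begin{equation}\label{range}
C_3<C_0,\qquad 1-C_2/C_3<\xi<C_1/C_3,\qquad 0\le\beta<\xi<1 .
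\end{equation}
This is the range $\tilde\Xi_1$ of \cite{J13}, with both routes in use. The range $\tilde\Xi_2$ follows by exchanging the links. In the stationary state, link 1 has the over-critical density $k_1^*$ with flow $\xi C_3$, and link 2 has the under-critical density $k_2^*$ with flow $(1-\xi)C_3$.

We call the diagrams \emph{regular} if each $Q_a$ has a Lipschitz, nonzero derivative near $k_a^*$. Triangular diagrams $\min\{V_ak,V_a'(J_a-k)\}$ and Greenshields diagrams $V_ak(1-k/J_a)$ are regular.

\section{Circular information propagation as boundary feedback}
\subsection{Unfolding the network}
Let $z\in(0,L)$, $L=X_1+X_2$, run upstream along link 1 and then downstream along link 2. On these two \emph{segments} put
\[
\begin{aligned}
\rho(z)&=\frac{k_1^*-k_1(X_1-z)}{\xi},& f(\rho)&=\frac{Q_1(k_1^*-\xi\rho)}{\xi}-C_3 &&(z<X_1),\\
\rho(z)&=\frac{k_2(z-X_1)-k_2^*}{1-\xi},& f(\rho)&=\frac{Q_2(k_2^*+(1-\xi)\rho)}{1-\xi}-C_3&&(z>X_1).
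\end{aligned}
\]
Then $\rho_t+f(\rho)_z=0$. On each segment $f$ is unimodal, and the stationary state $\rho=0$ lies on its increasing branch. Write $D$ and $S$ for the demand and supply functions of $f$. The constants
\[
\la=\frac{1-\xi}{\xi},\quad c_0=C_0-C_3,\quad c_1=\frac{C_1}{\xi}-C_3,\quad c_2=\frac{C_2}{1-\xi}-C_3,\quad b=\frac{(\xi-\beta)C_3}{1-\xi}
\]
are positive, and $c_a$ is the capacity of segment $a$. Set
\[
c'=\min\{c_0,c_1,c_2\},\qquad c=\min\{c',b\},\qquad p^+=\min\{c_1,\la^2c\}.
\]

The diverge condition says that the flux through $X_1$ is $\min\{c_0,D(\rho(X_1^-)),S(\rho(X_1^+))\}$. Let $p(t)$ and $w(t)$ be the fluxes at $z=0$ and $z=L$. With $s=S(\rho(0^+))$ and $d=D(\rho(L^-))$, the merge condition is
\begin{equation}\label{merge}
p=\min\{s,-\la\min\{d,b\}\},\qquad w=\min\{d,\max\{b,-s/\la\}\}.
\end{equation}

Two entropy solutions that satisfy the diverge condition obey
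\begin{equation}\label{kato}
\partial_t(\rho-\bar\rho)^++\partial_z\big[\one_{\rho>\bar\rho}\,(f(\rho)-f(\bar\rho))\big]\le0\quad\text{on }(0,L).
\end{equation}
Inside the segments this is Kruzhkov's inequality. At $X_1$ the bracket cannot jump upward, because the junction flux is nondecreasing in the left trace and nonincreasing in the right trace.

For $-C_3\le r\le c$, let $\kappa_r(z)$ be the state on the increasing branches with flux $r$. It satisfies the diverge condition. For $r\ge0$ put
\[
\eta_r=(\rho-\kappa_r)^++(\kappa_{-r}-\rho)^+,\qquad
\Psi_r=\one_{\rho>\kappa_r}(f-r)+\one_{\rho<\kappa_{-r}}(-r-f).
\]
If $r$ and $\la r$ are at most $\min\{c,C_3\}$, then, with $\hat w=\min\{d,b\}$,
\begin{equation}\label{bdry}
\Psi_{\la r}(0,t)\le\la(|\hat w|-r)^+\le\la\Psi_r(L,t).
\end{equation}
Indeed, $p\le-\la\hat w$, with equality if $\rho(0^+)<0$. At the exit, $w\ge\hat w\ge r$ if $\rho>\kappa_r$, and $w=\hat w$ otherwise.

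Let $\CC_+$ be the set of $\Delta\in L^1(0,L)$ such that $(z-z_0)\Delta(z)\ge0$ for some $z_0\in[0,L]$. Put $\CC_-=-\CC_+$ and $\CC=\CC_+\cup\CC_-$. These sets are closed, and $\CC$ consists of the functions with at most one sign change. The next lemma is proved in Appendix A.

\begin{lemma}\label{wp}
\begin{enumerate}
\item[(a)] Each state $\rho$ generates a unique solution $U_t\rho$, and $\|U_t\rho-U_t\bar\rho\|_1\le Ke^{Kt}\|\rho-\bar\rho\|_1$. For $\la=1$ the factor $Ke^{Kt}$ can be omitted. If $\rho$ is a step function, then $t\mapsto U_t\rho$ is Lipschitz on bounded intervals.
\item[(b)] If $\|U_\theta\rho-\rho\|_1\le\Lambda\theta$ for all $\theta>0$, then $D(\rho)-S(\rho)$ has variation at most $4\Lambda+2\osc f$ on each segment. Such states form a precompact set.
\item[(c)] If $\rho-\bar\rho\in\CC$, then $U_t\rho-U_t\bar\rho\in\CC$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\subsection{The Poincar\'e map as an asymptotic bound}
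When its section is moved to the end of link 2, the map of \cite{J13} becomes
\[
G(w)=\min\{c,-\la w\}.
\]
For a nonempty family of solutions, let $\overline w$ be the limit, as $t\to\infty$, of the essential supremum of $w$ over $(t,\infty)$ and over the family. Define $\underline w$ likewise with the infimum. The following theorem is also proved in Appendix A.

\begin{theorem}\label{bound}
Uniformly in $z$ and over all solutions, $S(\rho)\ge c-o(1)$ as $t\to\infty$. Hence, after a time $t_*$ independent of the solution,
\begin{equation}\label{red}
w=\min\{d,b\},\qquad p=\min\{s,-\la w\}.
\end{equation}
For every family, $D(\rho)\ge G(\overline w)-o(1)$ uniformly, and
\begin{equation}\label{incl}
G(\overline w)\le\underline w\le\overline w\le G(\underline w).
\end{equation}
If $\underline w=\overline w=0$, then $\|\rho(t)\|_\infty\to0$ uniformly over the family. For triangular diagrams, $S(\rho)\ge c$ and $-\la c\le w\le c$ after a finite time.
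\end{theorem}

In particular, the out-flux $q_1(X_1,t)=\xi(C_3+p)$ is asymptotically confined between
\[
v^-=\xi(C_3-\la c)\qquad\text{and}\qquad v^+=\xi(C_3+p^+).
\]
For $\xi\le1/2$ these are the points $v^\pm$ of period two in \cite{J13}.

\section{Global stability of the stationary state}
The travel time from $0$ to $z$ of a wave with flux $r$ is $\tau_r(z)=\int_0^z\partial_r\kappa_r\,dz'$. It is finite for almost every $r$, and for regular diagrams it is Lipschitz in $r$ near $0$. The time around the loop is
\[
T_r=\tau_r(L)=X_1/|Q_1'|+X_2/Q_2',
\]
with the derivatives taken at the densities corresponding to $\kappa_r$. For regular diagrams write $\tau=\tau_0$, $T=T_0$, and
\[
\gamma=\frac{\log\la}{T},\qquad \mu=\gamma+\frac{i\pi}{T},\qquad \zeta(\rho)=\int_0^Le^{\mu\tau(z)}\rho(z)\,dz .
\]
We need two lemmas, which are proved in Appendix B.

\begin{lemma}\label{local}
Let the diagrams be regular and $\la\ne1$. There is $\delta>0$ such that, if $\epsilon=\|\rho\|_\infty$ and $\epsilon\max\{1,e^{\gamma t}\}\le\delta$, then
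\[
\|U_t\rho\|_\infty\le K\epsilon e^{\gamma t},\qquad
|\zeta(U_t\rho)-e^{\mu t}\zeta(\rho)|\le K\epsilon^2e^{\gamma t}\max\{1,e^{\gamma t}\}.
\]
\end{lemma}

Fix a real-linear map $\alpha\mapsto\rho_\alpha$ from $\mathbb C$ to $L^\infty$ with $\zeta(\rho_\alpha)=\alpha$. By the lemma there is $\delta_0>0$ such that
\begin{equation}\label{mode}
|\zeta(U_t\rho_\alpha)-\alpha e^{\mu t}|\le\tfrac12|\alpha|e^{\gamma t}\qquad\text{if }|\alpha|\max\{1,e^{\gamma t}\}\le\delta_0 .
\end{equation}

\begin{lemma}\label{crit}
Let $\la=1$. Every orbit is precompact, and its $\omega$-limit set contains $0$ or a periodic orbit. If that set contains a state other than $0$, then $T_r+T_{-r}$ is almost everywhere constant near $r=0$.
\end{lemma}

\begin{theorem}\label{stab}
\begin{enumerate}
\item[(i)] If $\xi>1/2$, the stationary state is Lyapunov stable, and $\|\rho(t)\|_\infty\to0$ uniformly over all initial states. For regular diagrams, $\|\rho(t)\|_\infty\le K\la^{t/T}$, and this rate is optimal.
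\item[(ii)] If $\xi=1/2$, the stationary state is Lyapunov stable, and every solution converges to it or to a periodic orbit. For regular diagrams, it is globally asymptotically stable if and only if
\begin{equation}\label{noniso}
T_r+T_{-r}\ \text{is constant on no neighborhood of }r=0 .
\end{equation}
If \eqref{noniso} fails, there are nonconstant periodic solutions arbitrarily close to it.
\item[(iii)] If $\xi<1/2$ and the diagrams are regular, the stationary state is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{bound} to the family of all solutions. Since $|G(w)|\le\la|w|$ and $\la<1$, \eqref{incl} gives $\underline w=\overline w=0$. Uniform attraction and Lemma \ref{wp}(a) imply stability. The rate follows from Lemma \ref{local}, and its optimality from \eqref{mode}.

(ii) The semigroup is a contraction. This gives stability, and shows that the distance to any periodic orbit is nonincreasing. Lemma \ref{crit} now gives convergence and the sufficiency of \eqref{noniso}.

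Suppose instead that $T_r+T_{-r}=2T$ for small $r$. Define $q(z,t)\in[-\epsilon,\epsilon]$ by
\[
\{t:q(z,t)>r\}=(Kr,\ T_{-r}-Kr)+\tau_r(z)+2T\mathbb Z,\qquad |r|<\epsilon .
\]
For large $K$, the left endpoints increase and the right endpoints decrease in $r$, each at rate at least $1$. For small $\epsilon$, the lengths lie strictly between $0$ and $2T$. Thus $q$ is Lipschitz and constant along characteristics, so $\kappa_q$ solves the conservation law. Moreover,
\[
\{q(L,\cdot)>r\}=(T_r+Kr,\ 2T-Kr)+2T\mathbb Z=\{q(0,\cdot)<-r\}.
\]
Hence $p=-w$, and $\kappa_q$ is a nonconstant periodic solution.

(iii) By \eqref{mode}, $|\zeta(U_t\rho_\alpha)|$ reaches $\delta_0/2$ however small $\alpha\ne0$ is.
\end{proof}

For Greenshields diagrams and $\xi=1/2$,
\[
T_r=\sum_{a=1,2}\frac{X_a}{V_a}\Big(1-\frac{C_3+r}{2C_a}\Big)^{-1/2}
\]
is strictly convex. So \eqref{noniso} holds and every oscillation dies out, although \cite[Theorem 4.1(i)]{J13} predicts persistent oscillations at this value of $\xi$.

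\section{Periodic oscillations in the unstable range}
In this section $\xi<1/2$, so that $\la>1$.

\subsection{Triangular diagrams and arbitrary initial states}
Let the diagrams be triangular. Put $R_a=X_a/V_a+X_a/V_a'$, $\nu=(1+\la)c$, and
\begin{equation}\label{E}
E(h)=\frac1\nu\min\big\{(p^+-c)h,\ \ (c'-c)h+(c_1-c')R_1,\ \ (c_1-c)R_1+(c_2-c)R_2\big\}.
\end{equation}
On $[0,\infty)$ this function is bounded, Lipschitz, concave, and nondecreasing. It vanishes identically if $c=c_1$, and is positive for $h>0$ if $c<c_1$.

The first lemma says that the road acts as a delay $T$ together with a queue $W$ served at rate $c$. The second says that the queue removes all fine structure of the initial state. Both are proved in Appendix C.

\begin{lemma}\label{queue}
After a shift of the time origin, there is a Lipschitz function $W\ge0$ on $[0,\infty)$ with $W(0)=0$, $\dot W(t)=p(t)-w(t+T)$, and the following properties.
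\begin{enumerate}
\item[(a)] Where $W(t)>0$, $w(t+T)=c$. Where $W(t)=0$, $w(t+T)=p(t)=G(w(t))$.
\item[(b)] $\dot W\ge-\nu$, with equality where $W>0$ and $w=c$.
\item[(c)] If $W(t)=0$, then $W(t+h)\le\nu E(h)$ for all $h\ge0$.
\item[(d)] If $w=-\la c$ on $(t,t+h)$, then $W(t+h)\ge\nu E(h)$.
\item[(e)] If $W=0$ on an interval $I$, then $\rho(z,t+\tau(z))=\kappa_{p(t)}(z)$ for $t\in I$.
\item[(f)] Where $W<(c_1-c)R_1$, $p=\min\{c_1,-\la w\}$.
\end{enumerate}
\end{lemma}

Call $w$ a \emph{square wave} on an interval if it takes only the values $c$ and $-\la c$ there, with finitely many switches on each bounded subinterval.

\begin{lemma}\label{square}
If $c<c_1$, then after a finite time either $\rho=0$ or $w$ is a square wave.
\end{lemma}

\begin{theorem}\label{tri}
Let $\xi<1/2$, let the diagrams be triangular, and let $\rho$ be any solution.
\begin{enumerate}
\item[(i)] If $c=c_1$, then $\rho$ converges to the stationary state or to an orbit of period $2T$.
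\item[(ii)] If $c<c_1$, then after a finite time $\rho$ is either zero or exactly periodic. In the second case $w$ is a square wave, and $\rho$ has the period $2T+E(h)>2T$, where $h$ is the length of any late maximal interval on which $w=-\la c$.
\end{enumerate}
In every nonstationary limit, the out-flux of link 1 has minimum $v^-$ and maximum $v^+$.
\end{theorem}

\begin{proof}
The letters (a)--(f) refer to Lemma \ref{queue}.

(i) By (c), $W\equiv0$, so $w(t+T)=G(w(t))$. Every nonzero value reaches the cycle $\{c,-\la c\}$ after finitely many iterations of $G$. Hence $w(t+2nT)$ converges pointwise. Bounded convergence and (e) give the claim, including the statement about $v^\pm$.

(ii) By Lemma \ref{square} we may assume that $w$ is eventually a square wave. By (a), (b), and (d), it has infinitely many switching times $t_k$. Number them so that $w=-\la c$ on $(t_k,t_{k+1})$ for even $k$.

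Each late interval of this kind is the translate by $T$ of a maximal interval on which $W=0$, and the latter ends at a switching time of even index. Thus, for large odd $i$, we have $t_i=t_{j(i)}+T$, where $j(i)<i$ is even and strictly increasing in $i$. The positive odd integer $i-j(i)$ is nonincreasing, so it eventually equals a constant $m$. In particular $W(t_k)=0$ for all large even $k$. By (a)--(d), for all $k$ beyond some $k_0$,
\begin{equation}\label{rec}
t_{k+m}=\begin{cases}t_k+T,&k\text{ even},\\ t_k+T+E(t_k-t_{k-1}),&k\text{ odd}.\end{cases}
\end{equation}

We show that the bounded sequence $\Theta_k=t_{k+2m}-t_k$, $k>k_0+1$, is constant. By \eqref{rec}, $\Theta_{k+m}=\Theta_k$ for even $k$. For odd $k$, the difference $\Theta_{k+m}-\Theta_k$ is a difference quotient of $E$ times $\Theta_k-\Theta_{k-1}$, and $\Theta_{k-1}=\Theta_{k+m-1}$. Hence in both cases
\[
\Theta_k=\frac{\Theta_{k+m}+g_k\Theta_{k+m-1}}{1+g_k},\qquad 0\le g_k\le K .
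\]
Let $\Theta^+$ and $\Theta^-$ be the supremum and infimum of the sequence. The identity has two consequences. First, the maximum over $m$ consecutive indices is nondecreasing, and so tends to $\Theta^+$. Second,
\[
\Theta^+-\Theta_{k+m}\le(1+K)(\Theta^+-\Theta_k).
\]
The corresponding statements hold for $\Theta^-$. Given $n$, choose $k$ and $k'$ with $|k-k'|<m$ such that $\Theta_k$ and $\Theta_{k'}$ are sufficiently close to $\Theta^+$ and $\Theta^-$. Then
\[
t_{k+2mn}-t_k\ge n\Theta^+-1,\qquad t_{k'+2mn}-t_{k'}\le n\Theta^-+1 .
\]
By \eqref{rec} the two left sides differ by at most $2(T+\sup E)$. Letting $n\to\infty$ gives $\Theta^+=\Theta^-=:\Theta$. So $w$ is eventually $\Theta$-periodic, and \eqref{rec} gives $\Theta=2T+E(h)$.

It remains to pass from $w$ to $\rho$. Take a late interval $I$ on which $W=0$ and $w=c$; the same then holds on $I+\Theta$. By (e), both $\rho$ and $\rho(\cdot,\cdot+\Theta)$ equal $\kappa_{-\la c}$ on the strip $\{t-\tau(z)\in I\}$. Redefine both to be $\kappa_{-\la c}$ before this strip. We obtain two entropy solutions with the same initial state. From the strip onward they have the same entrance demand $-\la w$ and exit supply $b$, by \eqref{red}. Therefore \eqref{kato} shows that they coincide. Finally, $p=-\la c$ where $w=c$, and by (f) $p=p^+$ just after each late $t_k$ with $k$ even.
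\end{proof}

\subsection{General diagrams and an initially empty network}
\begin{theorem}\label{empty}
Let $\xi<1/2$ and let the diagrams be regular. If each link is initially either empty or completely jammed, then the solution converges to a nonconstant periodic orbit.
\end{theorem}

\begin{proof}
\emph{Step 1: the orbit embeds in the plane.} For every state $\bar\rho$, the difference $\rho(0)-\bar\rho$ has one sign on each segment. By Lemma \ref{wp}(c),
\begin{equation}\label{rel}
\rho(t)-U_t\bar\rho\in\CC\qquad\text{for all }t\ge0\text{ and all states }\bar\rho .
\end{equation}
Taking $\bar\rho=0$ and $\bar\rho=\rho(\theta)$ shows that the points of the closed orbit, and their differences, lie in $\CC$. Put $\Pi=(M,M_1)$, where $M(\rho)=\int\rho\,dz$ and $M_1(\rho)=\int z\rho\,dz$. If $\Delta\in\CC$ changes sign at $z_0$, then $\int|z-z_0||\Delta|\,dz=|M_1(\Delta)-z_0M(\Delta)|$. Therefore
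\[
\|\Delta\|_1\le2\epsilon\|\Delta\|_\infty+(1+L)|\Pi\Delta|/\epsilon\qquad(\epsilon>0).
\]
So the closed orbit is compact and $\Pi$ is injective on it. Let $\Omega$ be its image under $U_{t_*}$. This set is compact and forward invariant, and solutions in it satisfy \eqref{red}.

\emph{Step 2: $0\notin\Omega$.} For $\Delta$ as above,
\[
\operatorname{Im}\big(e^{-i\pi\tau(z_0)/T}\zeta(\Delta)\big)=\int_0^Le^{\gamma\tau(z)}\sin\frac{\pi(\tau(z)-\tau(z_0))}{T}\,\Delta(z)\,dz ,
\]
and the integrand has one sign. Thus $\zeta$ vanishes on $\CC$ only at $0$. Fix $0<r<\min\{\delta_0/4,|\zeta(\rho(0))|\}$, and suppose that $|\zeta(\rho(t))|=r$ at some time $t$. By \eqref{mode}, the continuous map
\[
u\mapsto u+\zeta(\rho(t))-\zeta(U_t\rho_{ue^{-\mu t}})
\]
sends the disc $|u|\le2r$ into itself. By Brouwer's theorem it has a fixed point $u$, and $|u|\ge2r/3$. By \eqref{rel}, $\rho(t)=U_t\rho_{ue^{-\mu t}}$. Applying \eqref{mode} at later times, we see that $|\zeta(\rho)|$ stays at least $r/3$ until it exceeds $2r$. Hence $|\zeta(\rho)|\ge r/3$ at all times.

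\emph{Step 3: solutions in $\Omega$ rotate.} We claim that along any such solution $M$ takes both signs at arbitrarily late times. Suppose that $M\ge0$ from some time on; the other case is symmetric.

Once this solution is in $\CC_+$, it stays there. Indeed, it could leave only from a state in $\CC_+\cap\CC_-$, which must be nonnegative and nonzero. By \eqref{kato} with $\bar\rho=0$, a short time $\theta$ later the state is still nonnegative on $(K\theta,L)$. By continuity it is nonzero there. Since it lies in $\CC$, it lies in $\CC_+$.

Thus the solution eventually stays in $\CC_+$, where $w\ge0$, or in $\CC_-\setminus\CC_+$, where $w\le0$. In either case \eqref{incl} gives $\underline w=\overline w=0$. So the solution tends to $0$, contrary to Step 2. This proves the claim.

A state in $\Omega$ with $M=0$ takes both signs. It lies outside $\CC_-$ if $M_1>0$, and outside $\CC_+$ if $M_1<0$. In the first case $w\ge0$ at nearby times, so $\dot M=p-w\le0$ by \eqref{red}. In the second case $\dot M\ge0$ at nearby times.

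\emph{Step 4: convergence.} If the curve $\Pi\rho(t)$ meets itself, the solution is eventually periodic, and it is nonconstant by Step 3. Otherwise, Step 3 gives times $t_1<t_1'<t_2<t_2'<\cdots$ tending to infinity at which the curve meets the upper and lower halves of the axis $M=0$ alternately, with $M\le0$ on $[t_n,t_n']$ and $M\ge0$ on $[t_n',t_{n+1}]$. Disjoint arcs in a closed half-plane cannot have interlacing endpoints on its boundary. Applying this in both half-planes shows that $M_1(\rho(t_n))$ is monotone. By Step 1, $\rho(t_n)$ converges to some $\rho^\infty\in\Omega$.

Choose $0<\sigma_1<\sigma_2$ with $M(U_{\sigma_1}\rho^\infty)>0>M(U_{\sigma_2}\rho^\infty)$. For large $n$ the same inequalities hold for $\rho(t_n)$, so some $t_{n'}$ lies in $t_n+(\sigma_1,\sigma_2)$. Passing to the limit gives $U_\Theta\rho^\infty=\rho^\infty$ for some $\Theta\in[\sigma_1,\sigma_2]$. Since $t_{n+1}-t_n\le\sigma_2$, continuous dependence gives convergence to this orbit.
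\end{proof}

\section{Bifurcation with respect to the route choice proportion}
For $\xi<1/2$ let $\Gamma_\xi$ be the periodic orbit reached from the empty network.

\begin{corollary}\label{period}
For triangular diagrams, $\Gamma_\xi$ has period $2T+E(T)$, and the out-flux of link 1 oscillates between $v^-$ and $v^+$.
\end{corollary}

\begin{proof}
For $c=c_1$ this is Theorem \ref{tri}(i). For $c<c_1$ it suffices to show that $m=1$ in \eqref{rec}. Let $(t_k,t')$, with $k$ large and even, be a maximal interval on which $W>0$. If $m\ge3$, then $t'<t_{k+2}<t_k+T$. So at some time $t$ the interval $\{z:t_k<t-\tau(z)<t'\}$ lies strictly inside $(0,L)$. By Lemma \ref{queue}(e), $\rho(t)<0$ just outside both of its ends. By conservation, the integral of $\rho(t)$ over it is $\int_{t_k}^{t'}p=c(t'-t_k)>0$. This contradicts $\rho(t)\in\CC$.
\end{proof}

So for triangular diagrams the oscillation appears at full amplitude as $\xi$ drops below $1/2$, as the map predicts. Under \eqref{noniso} the onset is continuous.

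\begin{theorem}\label{onset}
Suppose that at $\xi=1/2$ the diagrams are regular and \eqref{range} and \eqref{noniso} hold. Then $\Gamma_\xi$ shrinks in $L^1$ to the stationary state as $\xi\uparrow1/2$.
\end{theorem}

\begin{proof}
For $\rho\in\Gamma_\xi$, the difference $U_\theta\rho-\rho$ lies in $\CC$. Its integral over any interval is at most $\theta\osc f$ in absolute value, so its norm is at most $2\theta\osc f$. By Lemma \ref{wp}(b), in the original variables $k=(k_1,k_2)$ the orbits $\Gamma_\xi$ with $\xi$ near $1/2$ lie in one compact set.

The semigroup $U^{1/2}$ is a contraction that attracts every state to $k^*$, so it does so uniformly on this set. Given $\epsilon>0$, fix $t$ with $\|U_t^{1/2}k-k^*\|_1\le\epsilon$ there. In \eqref{junc} the merge does not depend on $\xi$, and the diverge fluxes are Lipschitz in $\xi$. The contraction estimate with this error at the diverge gives $\|U^\xi_tk-U_t^{1/2}k\|_1\le Kt|\xi-\frac12|$. Since $U_t^\xi\Gamma_\xi=\Gamma_\xi$, the orbit lies within $\epsilon+Kt|\xi-\frac12|$ of $k^*$.
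\end{proof}

As an example, take the network of \cite[Section 5]{J13}, with $C_0=3$, $C_1=1.5$, $C_2=2$, $C_3=2.5$, and $\beta=0.3$.
\begin{enumerate}
\item Let the diagrams be triangular, with the same lengths and wave speeds on both links, so that $R_1=R_2=T$. At $\xi=0.4$ we find $c=5/12$, $p^+=15/16$, and $E(T)=T/2$. The out-flux oscillates between $0.75$ and $1.375$ with period $2.5T$, whereas two iterations of the map take time $2T$. As $\xi\uparrow1/2$ the range of the out-flux tends to $[1,1.5]$.
\item Greenshields diagrams with the same capacities give the same map. Yet $\Gamma_\xi$ shrinks to a point as $\xi\uparrow1/2$, and at $\xi=1/2$ all solutions converge to the stationary state.
\end{enumerate}

\section{Conclusion}
The threshold $\xi=1/2$ of the Poincar\'e map is a global stability threshold for the kinematic wave model, and the points of period two bound every long-run oscillation. The behavior at the threshold, the onset of oscillations, and their period depend on the fundamental diagrams in ways that the map does not record. For triangular diagrams, Theorems \ref{stab} and \ref{tri} show that throughout the range \eqref{range} every solution has a stationary or periodic limit. For other diagrams we proved this for all initial states when $\xi\ge1/2$, and, under regularity, for empty or jammed links when $\xi<1/2$. The remaining initial states are an open problem, since differences of points on their orbits may have several sign changes.

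\section*{Appendix A. Proofs of the results in Section 3}
\begin{proof}[Proof of Lemma \ref{wp}]
\emph{Uniqueness.} In \eqref{merge}, $p$ is nonincreasing and $w$ is nondecreasing in each end density, and $p+\la w=\min\{s+\la d,0\}$. Let the end densities of two states differ by $\Delta_0$ and $\Delta_L$. Changing one end at a time gives
\begin{equation}\label{lin}
p-\bar p=-A\Delta_0-B\Delta_L,\qquad w-\bar w=A'\Delta_0+B'\Delta_L,
\end{equation}
with bounded nonnegative coefficients such that $A\ge\la A'$ and $\la B'\ge B$. Hence $\sgn(\Delta_0)(p-\bar p)\le\la\sgn(\Delta_L)(w-\bar w)$. Add \eqref{kato} to the same inequality with the solutions exchanged, and integrate against the affine weight $\omega$ with $\omega(0)=1$ and $\omega(L)=\la$. Gronwall's lemma gives the estimate in (a). For $\la=1$ the weight is constant, and we get a contraction.

\emph{Part (b).} If $\rho_c$ is the critical density of a segment, the entropy inequalities give
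\begin{equation}\label{ent}
\partial_t\max\{\rho,\rho_c\}+\partial_zS(\rho)\le0,\qquad \partial_t\min\{\rho,\rho_c\}+\partial_zD(\rho)\ge0 .
\end{equation}
Average over $0<t<\theta$ and let $\theta\to0$. The increasing variation of $S(\rho)$ and the decreasing variation of $D(\rho)$ are at most $\Lambda$, which gives the bound. The function $D-S$ is continuous and strictly increasing, so Helly's theorem gives precompactness.

\emph{Existence.} Use the semidiscrete Godunov scheme, with flux $\min\{D(\rho_j),S(\rho_{j+1})\}$ inside the segments and the junction formulas at their ends. It preserves the density ranges. It satisfies the cell versions of \eqref{kato} and \eqref{ent}, and hence the weighted $L^1$ estimate, uniformly in the mesh. For step data, $\|\dot\rho(0)\|_1$ is bounded, so $\|\dot\rho(t)\|_1\le Ke^{Kt}$. The argument for (b) and the Arzel\`a--Ascoli theorem give a subsequence that converges in $L^1$, locally uniformly in $t$. By the $L^1$ estimate, this compactness extends to all data. Each limit is an entropy solution on both segments.

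Consider a junction and a pair $\kappa$ of constants satisfying its condition. This pair is a steady state of the scheme near the junction. Passing to the limit in the localized $L^1$ estimate shows that the $\omega$-weighted sum of the two Kruzhkov fluxes of $(\rho,\kappa)$ into the junction is nonnegative. By continuity in $\kappa$, for almost every $t$ this holds for all such pairs at once.

Fix such a $t$. At each of the two ends, let $g$ be the flux that the junction formula assigns to the traces. If $f(\rho)=g$, take $\kappa=\rho$. Otherwise take $f(\kappa)=g$, on the decreasing branch if the segment ends at the junction and on the increasing branch if it starts there. This changes a demand or supply only by raising one that already exceeds $g$. Such a change affects neither the diverge flux nor \eqref{merge}, so $\kappa$ satisfies the junction condition. Each Kruzhkov flux into the junction equals $-|f(\rho)-g|$. Hence $f(\rho)=g$ at both ends, and the limit is a solution.

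\emph{Part (c).} The difference of two discrete solutions solves a linear system with bounded coefficients. Its matrix is tridiagonal with nonnegative off-diagonal entries, apart from two corner entries, which are nonpositive by \eqref{lin}. By the Lie product formula, its evolution is a limit of products of three operations: multiplying an entry by a positive number, adding a nonnegative multiple of an entry to a neighbor, and subtracting a nonnegative multiple of one end entry from the other. Each preserves the set of vectors with at most one sign change. Now let the mesh tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Consider segment $a$ alone, with inflow $\min\{\delta(t),S(\rho)\}$ and outflow $\min\{D(\rho),\sigma(t)\}$. Let $-C_3\le r\le c_a$. We claim that, uniformly in position and in the solution,
\begin{enumerate}
\item[(1)] if $\delta\ge r$, then $D(\rho)\ge r-o(1)$;
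\item[(2)] if $\sigma\ge r$, then $S(\rho)\ge r-o(1)$;
\item[(3)] if $\delta\le r<r'\le\min\{\sigma,c_a\}$, then $D(\rho)\le r+o(1)$.
\end{enumerate}
Place the entrance at $z=0$, and let $\kappa$ be the density with flux $r$ on the increasing branch.

For (1), let $R(z/t)$ be the Riemann solution with left state $\kappa$ and the smallest density as right state. Then $R(0^+)=\kappa$. The flux of $(R-\rho)^+$ is nonpositive at the entrance, because $\rho<\kappa$ there forces an inflow of at least $r$. It is nonnegative at the exit, because $R$ is on the increasing branch. So $\rho\ge R(z/t)$, which tends to $\kappa$ uniformly. Claim (2) is (1) after the reflection $(z,\rho)\mapsto(-z,-\rho)$.

For (3), let $\kappa'$ be on the decreasing branch with flux $r''\in(r,r')$. By (2) we may assume $\rho\le\kappa'$ initially. Let $R$ be the Riemann solution from $\kappa$ to $\kappa'$. Since $\kappa$ is the only minimizer of $f$ on $[\kappa,\kappa']$, again $R(0^+)=\kappa$. The values of $R$ lie where $f$ equals its convex envelope on that interval, so $f(R)\le r''<\sigma$. Hence the flux of $(\rho-R)^+$ is nonnegative at the exit. It is nonpositive at the entrance since $\delta\le r$. So $\rho\le R$. For triangular diagrams these Riemann solutions equal $\kappa$ on the whole segment after a finite time, and the terms $o(1)$ then vanish.

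The exit supply of segment 2 is at least $b$ by \eqref{merge}. Applying (2) to segment 2 and then to segment 1 gives $S(\rho)\ge c-o(1)$. Once $s>0$, \eqref{merge} reduces to \eqref{red}, and the entrance demand of segment 1 is $-\la w$. Applying (1) to segment 1 and then to segment 2 gives $D(\rho)\ge G(\overline w)-o(1)$, and so $\underline w\ge G(\overline w)$.

Next, $w\le\min\{b,c_2\}$. If $\min\{c_0,c_1\}$ is smaller than this bound, apply (3) to segment 2. In both cases $\overline w\le c$. If $-\la\underline w<c$, two applications of (3) give $D(\rho)\le-\la\underline w+o(1)$. This proves \eqref{incl}. If $\underline w=\overline w=0$, these bounds give $D(\rho)\to0$, and hence $\rho\to0$, uniformly. In the triangular case the same steps give, after a finite time, first $S(\rho)\ge c$, then $w\le c$, and then $w\ge-\la c$.
\end{proof}

\section*{Appendix B. Proofs of the lemmas in Section 4}
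\begin{proof}[Proof of Lemma \ref{local}]
Regularity gives $\partial_r\kappa_r=\tau'(z)(1+O(r))$. Let $\dot y=\gamma y+Ky^2$ with $K$ large, and put $g(z,t)=y(t)e^{-\gamma\tau(z)}$. While $y>0$ is small, $(\partial_r\kappa)_{\pm g}\,g_t+g_z\ge0$. So $\kappa_g$ is a supersolution and $\kappa_{-g}$ is a subsolution. Both satisfy the diverge condition, and $g(0,t)=\la g(L,t)$. By \eqref{kato} and \eqref{bdry},
\[
\frac{d}{dt}\int\omega\eta_g\,dz\le K\int\omega\eta_g\,dz .
\]
Take $y(0)$ to be a fixed large multiple of $\epsilon$, so that $\eta_g=0$ initially. Then $\kappa_{-g}\le U_t\rho\le\kappa_g$. For small $\delta$, solving for $y$ gives $y(t)\le2y(0)e^{\gamma t}$ in the stated range. This is the first estimate.

In this range $p=-\la w$, and $e^{\mu T}=-\la$. So the boundary terms cancel in
\[
\dot\zeta=p-e^{\mu T}w+\mu\int e^{\mu\tau}\tau'f(U_t\rho)\,dz=\mu\zeta+O(\|U_t\rho\|_\infty^2).
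\]
Duhamel's formula gives the second estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
By contraction and Lemma \ref{wp}(a),(b), step functions have precompact orbits. By density and contraction, so do all states. Let $\rho$ be a solution on $t\in\mathbb R$ inside an $\omega$-limit set. Theorem \ref{bound} gives $S(\rho)\ge c$, $D(\rho)\ge-c$, $|w|\le c$, and $p=-w$.

For $0\le r\le c$, the functional $\int\eta_r\,dz$ is nonincreasing along all solutions, by \eqref{kato} and \eqref{bdry}. It is therefore constant along $\rho$, so both of the underlying entropy inequalities are equalities. Together with the conservation law, this gives
\begin{equation}\label{eq}
\partial_t(\rho-\kappa_r)^++\partial_z(f(\rho)-r)^+=0,\qquad|r|\le c .
\end{equation}
Differentiate the weak form, including its boundary terms, in $r$. For almost every $r$, the function $\chi=\one_{f(\rho)>r}$ satisfies $(\partial_r\kappa_r)\chi_t+\chi_z=0$. With $A_r=\{t:p(t)>r\}$ we obtain, up to null sets,
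\begin{equation}\label{sets}
\{t:f(\rho(z,t))>r\}=A_r+\tau_r(z),\qquad A_r+T_r=\mathbb R\setminus A_{-r}.
\end{equation}
Thus $A_r$ has the period $P_r=T_r+T_{-r}>0$. Also, neither $A_r$ nor its complement is null when $|r|<\|p\|_\infty$.

Take two such levels $r<r'$, and let $\Sigma$ be the closed set of $\theta$ with $A_{r'}+\theta\subset A_r$. Level sets are nested at each $z$. Applying this to the levels $r,r'$ and $-r',-r$, we see from \eqref{sets} that $\Sigma$ contains
\[
\tau_{r'}(z)-\tau_r(z)\quad\text{and}\quad T_{r'}-T_r+\tau_{-r'}(z)-\tau_{-r}(z),\qquad 0\le z\le L .
\]
So $\Sigma$ contains the interval between $0$ and $P_{r'}-P_r$. It is also invariant under translation by $P_{r'}-P_r$. Since $\Sigma\ne\mathbb R$, we get $P_r=P_{r'}$. Hence $\min\{\rho,\kappa_c\}$ is periodic, and it vanishes if $p=0$.

It remains to show that $e=(\rho-\kappa_c)^+$ vanishes. By \eqref{eq} and $p\le c$, the integral $\int_0^ze\,dz'$ is nonincreasing in $t$ for each $z$. Every $\omega$-limit point of a contraction semigroup is recurrent, so these integrals are constant and $e$ does not depend on $t$. If $e\ne0$, the first identity in \eqref{sets} gives $A_r=\mathbb R$ for almost every $r\in(-c,c)$, which contradicts the second.
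\end{proof}

\section*{Appendix C. Proofs of the lemmas in Section 5}
\begin{proof}[Proof of Lemma \ref{queue}]
We work at late times, when the triangular bounds of Theorem \ref{bound} hold. Let $N_t=f(\rho)$ and $N_z=-\rho$, and put
\[
x_0(t)=N(0,t),\qquad x_1(t)=N(X_1,t+\tau(X_1)),\qquad x_2(t)=N(L,t+T).
\]
Set $W_a=x_{a-1}-x_a$ and $W=W_1+W_2$.

For a triangular diagram, Newell's formula \cite{Ne}, \cite[Section 2]{J15} expresses $N$ in a segment as the smaller of two values. One is carried from the entrance by an uncongested wave, and the other from the exit by a congested wave. The initial data drop out for $t\ge R_a$: the cost of a path in the Hopf--Lax formula depends only on its endpoints, and a path from time zero can then be rerouted through the entrance. At the ends of segment $a$ the formula gives
\[
x_a(t)\le x_{a-1}(t)\le x_a(t-R_a)+c_aR_a .
\]
If the first inequality is strict, the segment is congested near its exit, and its demand there is $c_a$. If the second is strict, it is uncongested near its entrance, and its supply there is $c_a$. Call the segment \emph{full} when the second is an equality. We thus have
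\[
\begin{aligned}
\dot x_0&\le\min\{c_1,-\la w\},&&\text{with equality if segment 1 is not full},\\
\dot x_1&\le c',&&\text{with equality if $W_1>0$ and segment 2 is not full},\\
\dot x_2&\le\min\{c_2,b\},&&\text{with equality if $W_2>0$}.
\end{aligned}
\]
If segment $a$ is full and $W_a(t)=0$, then $x_a$ has slope $c_a$ on $[t-R_a,t]$, so $\dot x_a(t)=c_a$. Since $\dot x_2\le c$, we also have
\begin{equation}\label{full}
\begin{aligned}
W_2(t)&\ge(c_2-c)R_2&&\text{if segment 2 is full},\\
W(t)&\ge W_2(t-R_1)+(c_1-c)R_1&&\text{if segment 1 is full}.
\end{aligned}
\end{equation}
This proves (f).

\emph{Parts (a) and (b).} Where $W_2>0$, $\dot x_2\ge c$. Where $W_2=0<W_1$, $\dot x_2=\dot x_1$ equals $c'$ or $c_2$. So $\dot x_2=c$ wherever $W>0$. By \eqref{red} and $s\ge c$, we have $G(w)\le p\le-\la w$. Where $W=0$, $p=\dot x_2\le c$, and hence $p=G(w)$. This gives (a) and (b). If $W$ never vanished, then eventually $w=c$ and $\dot W=-\nu$, which is impossible. We place the time origin at a late zero of $W$.

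\emph{Part (c).} Since $E$ is nondecreasing, we may assume $W>0$ on $(t,t+h]$. Normalize the common value of the $x_a(t)$ to $0$. For $0\le u\le h$ we have $x_2(t+u)=cu$ and
\[
x_1(t+u)\le\min\{c'u,\ cu+(c_2-c)R_2\}.
\]
The second bound comes from $\dot x_1\le c_2$ if $u\le R_2$, and from the constraint on segment 2 otherwise. If $h\ge R_1$, substitute this in $x_0(t+h)\le x_1(t+h-R_1)+c_1R_1$. This bounds $W(t+h)$ by the last two terms in the minimum \eqref{E}. If $h\le R_1$, the same bounds follow from $\dot x_0\le c_1$. The first term follows from $\dot x_0\le p^+$.

\emph{Part (d).} On $(t,t+h)$, suppose that segment 2 is not full. If $W_1>0$, then $\dot x_1=c'$. If $W_1=0$, then $\dot x_1=\dot x_0$ equals $p^+$ or $c_1$. With \eqref{full} this gives
\[
W_2(t+u)\ge\min\big\{(\min\{p^+,c'\}-c)u,\ (c_2-c)R_2\big\},\qquad0\le u\le h .
\]
If segment 1 is full at $t+u$, the second line of \eqref{full} now gives $W(t+u)\ge\nu E(u)$; for $u\le R_1$ we use $(c_1-c)R_1\ge(p^+-c)u$ instead. So wherever $W(t+u)<\nu E(u)$, segment 1 is not full and $\dot W\ge p^+-c\ge\nu E'(u)$. This proves (d).

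\emph{Part (e).} We have $\frac{d}{dz}N(z,t+\tau(z))=\tau'f(\rho)-\rho\le0$, with equality exactly on the increasing branch. Its integral over $(0,L)$ is $-W(t)$. So for $t\in I$ the density is on the increasing branch and $N(z,t+\tau(z))=x_0(t)$. Differentiating in $t$ gives $f=p(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
The letters (a)--(f) refer to Lemma \ref{queue}. If $W\equiv0$, then (a) and (f) give $w(t+T)=\min\{c_1,-\la w(t)\}\le c<c_1$. So $w(t+T)=-\la w(t)$, and boundedness forces $w=0$. By (e), $\rho$ is eventually zero.

Otherwise, by (a) there is a \emph{plateau}, meaning a bounded open interval in $(0,\infty)$ on which $w=c$. Let $(\alpha,\alpha+\ell)$ be a plateau and put $e=W(\alpha)/\nu$. It generates new plateaus in two ways.
\begin{enumerate}
\item[(1)] If $E(h)<e$, then $W>0$ on $[\alpha-h,\alpha+e)$ by (c) and (b). So $(\alpha-h,\alpha+e)+T$ is a plateau.
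\item[(2)] If $e<\ell$, then $W=0$ on $[\alpha+e,\alpha+\ell]$ by (b), and so $w=-\la c$ on the translate of this interval by $T$. By (d) and (b), $(\alpha+e,\ \alpha+\ell+E(\ell-e))+2T$ is a plateau.
\end{enumerate}

We claim that the plateaus cover $\mathbb R/T\mathbb Z$. Suppose that none meets $\sigma+T\mathbb Z$. Their lengths then have a supremum $\ell^*\le T$, and we write $\ell^*=h+E(h)$ with $h>0$. Define the position of a plateau as $\alpha-\sigma$ reduced to $[0,T)$. Among sequences of plateaus with lengths tending to $\ell^*$, choose one whose positions have the largest possible limit. We may assume that the corresponding numbers $e$ converge to some $e^*$.

If $e^*>E(h)$, then (1) produces a plateau longer than $\ell^*$. If $e^*<E(h)$, then (2) does. If $e^*=E(h)$, then (2) produces plateaus whose lengths tend to $\ell^*$ and whose limiting position is larger by $E(h)>0$. Each case is a contradiction, and the claim follows.

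By compactness, finitely many plateaus cover the circle. If $w$ is a square wave on a bounded interval $I$, it is one on $I+T$. Indeed, a subinterval with value $-\la c$ produces the value $c$ by (d), and one with value $c$ produces at most one switch by (a) and (b). The forward translates of the finitely many plateaus form a locally finite cover of a half-line, so $w$ is a square wave there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} Akian, M., Bliman, P.-A., 2000. On super-high frequencies in discontinuous 1st-order delay-differential equations. J. Differential Equations 162, 326--358.
\bibitem{AKR} Andreianov, B., Karlsen, K. H., Risebro, N. H., 2011. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. Arch. Ration. Mech. Anal. 201, 27--86.
\bibitem{BCH} Bastin, G., Coron, J.-M., Hayat, A., 2026. Global boundary stabilization of 1d systems of scalar conservation laws. arXiv:2604.05054.
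\bibitem{CEGGP} Coron, J.-M., Ervedoza, S., Ghoshal, S. S., Glass, O., Perrollaz, V., 2017. Dissipative boundary conditions for $2\times2$ hyperbolic systems of conservation laws for entropy solutions in BV. J. Differential Equations 262, 1--30.
\bibitem{DS} Dafermos, C. M., Slemrod, M., 1973. Asymptotic behavior of nonlinear contraction semigroups. J. Funct. Anal. 13, 97--106.
\bibitem{D95} Daganzo, C. F., 1995. The cell transmission model, part II: Network traffic. Transportation Research Part B 29, 79--93.
\bibitem{IMZ} Imbert, C., Monneau, R., Zidani, H., 2013. A Hamilton--Jacobi approach to junction problems and application to traffic flows. ESAIM Control Optim. Calc. Var. 19, 129--166.
\bibitem{J03} Jin, W.-L., 2003. Kinematic wave models of network vehicular traffic. Ph.D. thesis, University of California, Davis. arXiv:math/0309060.
\bibitem{J09} Jin, W.-L., 2009. Asymptotic traffic dynamics arising in diverge-merge networks with two intermediate links. Transportation Research Part B 43, 575--595.
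\bibitem{J12} Jin, W.-L., 2012. The traffic statics problem in a road network. Transportation Research Part B 46, 1360--1373.
\bibitem{J13} Jin, W.-L., 2013. Stability and bifurcation in network traffic flow: A Poincar\'e map approach. arXiv:1307.7671.
\bibitem{J15} Jin, W.-L., 2015. Continuous formulations and analytical properties of the link transmission model. Transportation Research Part B 74, 88--103. arXiv:1405.7080.
\bibitem{J17} Jin, W.-L., 2017. On the stability of stationary states in general road networks. Transportation Research Part B 98, 42--61.
\bibitem{Kr} Kruzhkov, S. N., 1970. First order quasilinear equations in several independent variables. Math. USSR Sb. 10, 217--243.
\bibitem{LPT} Lions, P.-L., Perthame, B., Tadmor, E., 1994. A kinetic formulation of multidimensional scalar conservation laws and related equations. J. Amer. Math. Soc. 7, 169--191.
\bibitem{MPS} Mallet-Paret, J., Smith, H. L., 1990. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. J. Dynam. Differential Equations 2, 367--421.
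\bibitem{Ne} Newell, G. F., 1993. A simplified theory of kinematic waves in highway traffic, parts I--III. Transportation Research Part B 27, 281--313.
\bibitem{Pa} Panov, E. Yu., 2007. Existence of strong traces for quasi-solutions of multidimensional conservation laws. J. Hyperbolic Differ. Equ. 4, 729--770.
\bibitem{Sm} Smith, R. A., 1980. Existence of periodic orbits of autonomous ordinary differential equations. Proc. Roy. Soc. Edinburgh Sect. A 85, 153--172.
\end{thebibliography}
\end{document}
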